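\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\Kb{\overline{K}}

\title[Hyperbolicity in families]{Short proofs for hyperbolicity in families and rational points on irregular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Bommel, Javanpeykar and Kamenova proved that several notions of hyperbolicity generise and are Zariski-countable open in projective families. They also proved that finiteness of rational points on irregular surfaces persists over finitely generated fields. We give short proofs of both results. The first uses one semi-stable curve at a time and no moduli stacks. The second avoids the Mordell conjecture over function fields. We also prove their conjecture on mildly bounded varieties over fields of infinite transcendence degree, such as $\CC$.
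\end{abstract}

\maketitle

\section{Introduction}

This paper simplifies the proofs of the main results of van Bommel--Javanpeykar--Kamenova \cite{BJK}. These concern the following properties of a projective scheme $X$ over an algebraically closed field $k$ of characteristic zero. Conjectures of Demailly, Green--Griffiths, Lang and Vojta predict that the five properties are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $X$ is \emph{algebraically hyperbolic}: for some $\alpha\geq0$, all morphisms $f\colon C\to X$ from smooth projective curves satisfy $\deg f\leq\alpha\cdot g(C)$.
\item $X$ is \emph{bounded}: the scheme $\underline{\Hom}(Y,X)$ is of finite type for every normal projective integral $Y$.
\item $X$ is \emph{$(n,m)$-bounded}, for given $n\geq1$ and $m\geq0$: for every such $Y$ of dimension at most $n$, the morphisms $Y\to X$ with prescribed values at $m$ given distinct points form a scheme of finite type.
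\item All integral closed subvarieties of $X$ are of general type.
\item $X$ is \emph{groupless}: it receives no non-constant morphism from an abelian variety.
\end{enumerate}
Over a field which is not algebraically closed, each property refers to the base change to an algebraic closure.

As in \cite{BJK}, the statements about (iv), and only those, depend on the following theorem \cite[Theorem~VI.4.3]{Nak}; see also \cite{Tak}.

\begin{theorem}[Nakayama]\label{thm:nak}
Consider a flat projective family over a smooth complex curve whose geometric generic fibre is integral. If the reduced irreducible components of one closed fibre are of general type, then so is the geometric generic fibre.
\end{theorem}

\subsection{Generisation and countable-openness}
A subset of a noetherian scheme is \emph{Zariski-countable open} if its complement is a countable union of closed subsets. The next two statements contain Theorems 1.3--1.7 of \cite{BJK}. The case (i) goes back to Demailly \cite{Dem}, and the case (v) to Javanpeykar--Vezzani \cite{JV}.

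\begin{theorem}[Generisation]\label{thm:gen}
Let $X\to S$ be a projective morphism of noetherian schemes. Let $t\in S$ specialise to a point $s$ of residue characteristic zero. If $X_s$ has one of the properties \textup{(i)--(v)}, then $X_t$ has the same property.
\end{theorem}

\begin{theorem}[Countable-openness]\label{thm:open}
Let $X\to S$ be a projective morphism of noetherian $\QQ$-schemes. For each of the properties \textup{(i)--(v)}, the points $s$ for which $X_s$ has that property form a Zariski-countable open subset of $S$.
\end{theorem}

In \cite{BJK} countable-openness is proved first, separately for each property, and generisation is deduced from it. This takes Hom-stacks over $\overline{\mathcal M}_{g,n}$ and their properness, a closed immersion theorem for Hom-schemes of singular curves, and the stack of polarised schemes. Generisation of (v) is imported from \cite{JV}, where it is proved by non-archimedean uniformisation.

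Reversing the order removes all of this. Generisation can be checked over a discrete valuation ring, one curve at a time. Countable-openness then follows for all five properties at once, because a projective family is locally pulled back from a scheme with countably many points.

\subsection{Mild boundedness}
Following \cite{Jav}, call $X$ \emph{mildly bounded} if every smooth quasi-projective curve $C$ over $k$ has a finite subset $T\subset C(k)$ such that restriction $\Hom(C,X)\to X(k)^T$ has finite fibres. The same method gives Theorem 1.14 and Corollary 1.15 of \cite{BJK}.

\begin{theorem}\label{thm:mild}
Theorems \ref{thm:gen} and \ref{thm:open} also hold for mild boundedness.
\end{theorem}

One step of the proof settles \cite[Conjecture~1.11]{BJK} over large fields. We do not address that conjecture over $\overline{\QQ}$.

\begin{proposition}\label{prop:large}
If $k$ has infinite transcendence degree over $\QQ$, then every projective scheme over $k$ without rational curves is mildly bounded.
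\end{proposition}

\subsection{Persistence for irregular surfaces}
Recall that $X$ is \emph{arithmetically hyperbolic} over $k$ if it has a separated finite type model $\mathcal X$ over a finitely generated subring $A\subset k$ with $\mathcal X(A')$ finite for all finitely generated rings $A\subset A'\subset k$. The following statement contains the main arithmetic results of \cite{BJK}, namely Theorems 1.17 and 8.12 and Corollary 8.5 there.

\begin{theorem}[Persistence]\label{thm:pers}
Let $X$ be a projective integral surface over a field $K$ of characteristic zero. Suppose that $X_{\Kb}$ has a non-constant morphism to an abelian variety.
\begin{enumerate}
\item If $X(L)$ is finite for all finite extensions $L/K$, then $X(M)$ is finite for all finitely generated extensions $M/K$.
\item If $K=\Kb$ and $X$ is arithmetically hyperbolic, then so is $X_L$ for every algebraically closed field $L\supset K$.
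\end{enumerate}
\end{theorem}

The proof in \cite{BJK} combines the theorems of Grauert--Manin and de Franchis, generalised Jacobians, potential density on abelian varieties, and pure arithmetic models. Ours uses the Lang--N\'eron finite generation theorem and one elementary $p$-adic estimate.

Specialising the Mordell--Weil group of a Jacobian is the classical way to pass from number fields to finitely generated fields for curves \cite{Lang,MD}. It usually rests on N\'eron's specialisation theorem \cite{Ner}, and Silverman's version is applied to abelian schemes in \cite[\S6]{BJK}. We prove directly the weak form that is needed.

\subsection{Outline}
Section \ref{s:curves} recalls two results about a fixed variety. Section \ref{s:dvr} treats a discrete valuation ring, using semi-stable reduction and an extension theorem for rational maps. These four inputs also underlie the proofs in \cite{BJK}. Theorems \ref{thm:gen} and \ref{thm:open} are deduced in Section \ref{s:open}, and Theorem \ref{thm:mild} in Section \ref{s:mild}. Sections \ref{s:ab} and \ref{s:surf} prove Theorem \ref{thm:pers} and are independent of Sections \ref{s:curves}--\ref{s:mild}.

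\begin{con}
The field $k$ is always algebraically closed of characteristic zero. Smooth curves are connected. A morphism is non-constant if its image has positive dimension. Degrees are taken with respect to a projective embedding, whose choice does not affect any property above. We say that $X$ has no rational curves if every morphism $\PP^1_k\to X$ is constant. This condition is unchanged by extension of $k$, since $\underline{\Hom}(\PP^1,X)$ is locally of finite type.
\end{con}

\section{Testing boundedness on curves}\label{s:curves}

Let $X$ be projective over $k$, and let $C$ range over the smooth projective curves over $k$. The first statement below is bend-and-break \cite[Proposition~3.1]{Deb}, together with the fact that morphisms of bounded degree form a scheme of finite type.

\begin{proposition}[Mori]\label{prop:mori}
If $X$ has no rational curves, then for given $c\in C(k)$, $x\in X(k)$ and $d\geq0$, only finitely many $f\colon C\to X$ satisfy $f(c)=x$ and $\deg f\leq d$.
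\end{proposition}

\begin{proposition}[Javanpeykar--Kamenova {\cite[Lemma~4.6, \S8, Theorem~9.3]{JK}}]\label{prop:jk}
Let $n,m\geq1$.
\begin{enumerate}
\item Boundedness and $(n,0)$-boundedness of $X$ are both equivalent to the following condition: for each $C$, the morphisms $C\to X$ have bounded degree.
\item $X$ is $(n,m)$-bounded if and only if, for all $C$, $c\in C(k)$ and $x\in X(k)$, only finitely many $f\colon C\to X$ satisfy $f(c)=x$.
\end{enumerate}
\end{proposition}

Each of (i)--(v) excludes rational curves. Indeed, $\PP^1$ has pointed self-maps of unbounded degree, is not of general type, and is covered by an elliptic curve. Mild boundedness excludes them too, since the maps $z\mapsto z+z^N\prod_{c\in T}(z-c)$ all fix a given finite set $T\subset\mathbb A^1(k)$ pointwise.

\section{Specialising maps over a discrete valuation ring}\label{s:dvr}

Let $R$ be a discrete valuation ring of residue characteristic zero with fraction field $K$. Fix a valuation ring $\overline R$ of $\Kb$ above $R$. Its residue field $k$ is an algebraic closure of that of $R$. To \emph{enlarge $R$} means to base change to $\overline R\cap K'$ for a finite extension $K'\subset\Kb$ of $K$. This changes neither $\Kb$ nor $k$. A $\Kb$-point $x$ of a proper $R$-scheme reduces to a $k$-point $\tilde x$.

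Throughout this section, $X\subset\PP^N_R$ is a closed subscheme such that \emph{$X_k$ has no rational curves}.

\subsection{Extending maps}
We use \cite[Proposition~6.2]{GLL}: if $Y$ is a regular integral noetherian scheme and $\Gamma\to Y$ is proper with no rational curves in its geometric fibres, then every rational section of $\Gamma\to Y$ is a morphism. It has two consequences.
\begin{enumerate}[label=(E\arabic*)]
\item A rational map from a smooth $k$-variety $Y$ to $X_k$ is a morphism. Take $\Gamma=Y\times X_k$.
\item If $Y$ is regular, integral, and flat of finite type over $R$, then every morphism $Y_K\to X_K$ extends to $Y$. Take for $\Gamma$ the closure of the graph. Its geometric fibres are points or closed subschemes of base changes of $X_k$.
\end{enumerate}

Let $C$ be a smooth projective curve of genus $g$ over $\Kb$. After enlarging $R$, it has a projective semi-stable model $\mathcal C$ \cite[\S10.4]{Liu}. Thus $\mathcal C_k$ is a connected nodal curve of arithmetic genus $g$. The normalisations $D_1,\dots,D_r$ of its components satisfy $\sum g(D_i)\leq g$. Enlarging $R$ further does not change $\mathcal C_k$, so this one curve serves for all morphisms from $C$.

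\begin{lemma}\label{lem:red}
After enlarging $R$, any given $f\colon C\to X_{\Kb}$ extends to $\mathcal C\to X$. The special fibre $\tilde f\colon\mathcal C_k\to X_k$ satisfies
\begin{equation}\label{eq:deg}
\deg f=\sum_i\deg(\tilde f|_{D_i}),\qquad \tilde f(\tilde c)=\widetilde{f(c)}\quad\text{for all }c\in C(\Kb).
\end{equation}
\end{lemma}

\begin{proof}
(This is the argument of \cite[Lemma~3.1]{BJK}.) Enlarge $R$ so that $f$ is defined over $K$. By (E2), it extends to the minimal desingularisation of $\mathcal C$. The exceptional fibres are geometrically chains of rational curves \cite[Corollary~10.3.25]{Liu}, so they are contracted in $X$. As $\mathcal C$ is normal, the extension factors through $\mathcal C$. The first formula holds because degrees are constant in flat families. The second follows by restricting to the $\overline R$-point extending $c$.
\end{proof}

\subsection{From the special fibre to the generic fibre}

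\begin{proposition}\label{prop:dvr}
The scheme $X_{\Kb}$ has no rational curves. If $X_k$ has one of the properties \textup{(i)--(v)}, then so does $X_{\Kb}$, with the same constant $\alpha$ in case \textup{(i)}.
\end{proposition}

\begin{proof}
If $g=0$, then all $D_i$ are rational, so \eqref{eq:deg} gives $\deg f=0$. This is the first assertion.

\emph{Algebraic hyperbolicity.} By \eqref{eq:deg}, we have $\deg f\leq\alpha\sum g(D_i)\leq\alpha g$.

\emph{Boundedness and $(n,0)$-boundedness.} For fixed $C$, each summand in \eqref{eq:deg} is bounded independently of $f$. Apply Proposition \ref{prop:jk}(1).

\emph{$(n,m)$-boundedness with $m\geq1$.} We use Proposition \ref{prop:jk}(2) on both fibres. If $f(c)=x$, then $\tilde f(\tilde c)=\tilde x$. This leaves finitely many possibilities for $\tilde f$ on a component through $\tilde c$, hence for its values at the nodes of that component, hence for $\tilde f$ on the adjacent components (cf.\ \cite[Proposition~2.5]{BJK}). Since $\mathcal C_k$ is connected, there are finitely many possibilities for $\tilde f$. So $\deg f$ is bounded, and by Proposition \ref{prop:mori} there are finitely many $f$.

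\emph{Grouplessness.} Suppose that $\varphi\colon G\to X_{\Kb}$ is non-constant, with $G$ an abelian variety. Let $C\subset G$ be a smooth curve cut out by $\dim G-1$ very ample divisors, and let $g\geq1$ be its genus. Consider the symmetric morphism
\[
\Phi\colon C^g\to X_{\Kb},\qquad (c_1,\dots,c_g)\mapsto\varphi(c_1+\dots+c_g).
\]
Its restriction to the diagonal is $f=\varphi\circ[g]|_C$. As $\varphi\circ[g]$ is non-constant, it pulls some hyperplane back to a non-zero effective divisor. Such a divisor has positive degree on $C$, so $\deg f>0$.

Enlarge $R$ so that $\Phi$ is defined over $K$, and let $U$ be the smooth locus of $\mathcal C\to\Spec R$. By (E2), $\Phi$ extends to the $g$-fold fibre power $U^g$, and the extension is still symmetric. On the special fibre it induces rational maps $\Sym^gD_i\dashrightarrow X_k$. Since $g\geq g(D_i)$, the variety $\Sym^gD_i$ is birational to $\Jac(D_i)\times\PP^{g-g(D_i)}$. By (E1) we get a morphism from this product to $X_k$, which is constant because $X_k$ is groupless. Restricting to the diagonal shows that $\tilde f$ is constant on each $D_i$. This contradicts \eqref{eq:deg}.

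\emph{General type.} Let $Z\subset X_{\Kb}$ be integral and closed. Enlarge $R$ so that $Z$ is defined over $K$. Its closure in $X$ is flat over $R$, and the components of its geometric special fibre are of general type by hypothesis. This flat family descends to $S_0=\Spec R_0$ for a finitely generated $\QQ$-subalgebra $R_0\subset R$. In one component of $(S_0)_\CC$, choose complex points above the images of the two points of $\Spec R$, and join them by an irreducible curve. Its generic point lies over that of $S_0$. Being of general type is unchanged by extension of algebraically closed fields, so Theorem \ref{thm:nak}, applied over the normalisation of this curve, shows that $Z$ is of general type. (If $\dim S_0=0$, there is nothing to prove.)
\end{proof}

\section{Deducing Zariski-countable openness}\label{s:open}

In this section $P$ is one of the properties (i)--(v), or the absence of rational curves. We prove Theorems \ref{thm:gen} and \ref{thm:open} for each such $P$.

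\begin{proof}[Proof of Theorem \ref{thm:gen}]
By passing along a saturated chain of specialisations, we may assume that the local ring of $\overline{\{t\}}$ at $s$ is one-dimensional. By Krull--Akizuki, a localisation of its normalisation is a discrete valuation ring with fraction field $k(t)$ and residue field finite over $k(s)$. Apply Proposition \ref{prop:dvr} over this ring.
\end{proof}

Invariance under field extension, which for (i)--(iii) appears in \cite[\S7]{JK}, is a formal consequence.

\begin{lemma}\label{lem:ext}
Let $k\subset L$ be algebraically closed fields and let $X$ be projective over $k$. Then $X$ has $P$ if and only if $X_L$ has $P$.
\end{lemma}

\begin{proof}
A failure of $P$ survives base change. Conversely, suppose that $X$ has $P$, and in case (i) fix the constant $\alpha$. If $L/k$ has finite transcendence degree $d$, apply Theorem \ref{thm:gen} to $X\times\mathbb A^d_k\to\mathbb A^d_k$; its proof preserves $\alpha$. In general, a failure of $P$ over $L$ is witnessed by one morphism, one subvariety, or one variety $Y$ with marked points and prescribed values. Such a witness is defined, and is still a witness, over an algebraically closed subfield of finite transcendence degree over $k$.
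\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Let $Z\subset S$ be the locus where $P$ fails. It is stable under specialisation by Theorem \ref{thm:gen}. Hence it contains the closure of any locally closed subset of $S$ that it contains, and we may pass to a finite open cover of $S$. So assume that $S$ is affine and $X\subset\PP^N_S$.

The equations of $X$ have finitely many coefficients. Therefore $X$ is the pull-back of a projective family $X_0\to S_0$ along a morphism $\pi\colon S\to S_0$, with $S_0$ of finite type over $\QQ$. Let $Z_0\subset S_0$ be the locus where $P$ fails. It too is stable under specialisation, and Lemma \ref{lem:ext} gives
\[
Z=\pi^{-1}(Z_0)=\bigcup_{z\in Z_0}\pi^{-1}\bigl(\overline{\{z\}}\bigr).
\]
The union is countable because $S_0$ has countably many points.
\end{proof}

\section{Mild boundedness in families}\label{s:mild}

We do not have Lemma \ref{lem:ext} for mild boundedness. Proposition \ref{prop:large} and a counting lemma take its place.

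\begin{proof}[Proof of Proposition \ref{prop:large}]
(A very general point is used for a related purpose in \cite[Proposition~5.2]{BJK}.) Let $X$ have dimension $d$ and no rational curves, and let $C$ be a smooth quasi-projective curve. Define $X$, $C$ and a point $c_0\in C(k)$ over an algebraically closed subfield $k_0$ of finite transcendence degree over $\QQ$. Choose $c_1,\dots,c_{d+1}\in C(k)$ whose coordinates generate an extension of $k_0$ of transcendence degree $d+1$.

Suppose that $f,f'\colon C\to X$ agree at $c_0,\dots,c_{d+1}$. The point $x=f(c_0)$ is defined over an algebraically closed field $k_1\subset k$ of transcendence degree at most $d$ over $k_0$. Both maps extend to the smooth completion of $C$. By Proposition \ref{prop:mori}, the morphisms from that completion of a given degree which send $c_0$ to $x$ form a finite $k_1$-scheme. So $f$ and $f'$ are defined over $k_1$. If they were distinct, they would agree only at $k_1$-points. But some $c_i$ is not a $k_1$-point. Hence $f=f'$.
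\end{proof}

\begin{lemma}\label{lem:count}
A noetherian $\QQ$-scheme has only countably many points whose residue field has finite transcendence degree over $\QQ$.
\end{lemma}

\begin{proof}
By noetherian induction we may assume that the scheme is $\Spec B$, with $B$ a domain, and that the claim holds for its proper closed subschemes. If $B$ has finite transcendence degree, then it is countable and noetherian, so it has countably many ideals. Otherwise choose algebraically independent $b_1,b_2,\ldots\in B$. Each point in question lies in $V(b)$ for some non-zero $b\in\QQ[b_1,b_2,\ldots]$, and these are countably many proper closed subsets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mild}]
Generisation reduces, as before, to the setting of Section \ref{s:dvr}, now with $X_k$ mildly bounded. Let $C^\circ\subset C$ be a dense open subset. Remove from $\mathcal C_k$ its nodes and the reductions of the points of $C\setminus C^\circ$, and apply the definition to each component of what remains. This gives a non-empty finite set $T$ of remaining points such that only finitely many morphisms $\mathcal C_k\to X_k$ take prescribed values on $T$. By Hensel's lemma, $T$ lifts to $C^\circ(\Kb)$. Prescribing $f$ on the lifts leaves finitely many $\tilde f$. It therefore bounds $\deg f$, and leaves finitely many $f$ by Proposition \ref{prop:mori}.

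Now let $Z\subset S$ be the locus of fibres which are not mildly bounded. We have just shown that $Z$ is stable under specialisation. It contains the locus $Z'$ of geometric fibres with a rational curve, which is a countable union of closed sets by Section \ref{s:open}. By Proposition \ref{prop:large} and Lemma \ref{lem:count}, the set $Z\setminus Z'$ is countable. Thus $Z$ is the union of $Z'$ and the closures of countably many points.
\end{proof}

\section{Specialising sections of abelian schemes}\label{s:ab}

Let $C$ be a smooth quasi-projective curve over $k$, with function field $F$. We call a set $\Sigma$ of morphisms from $C$ to a $k$-scheme \emph{pointwise finite} if $\{f(c):f\in\Sigma\}$ is finite for each $c\in C(k)$. Let $\mathcal G\to C$ be an abelian scheme.

The next lemma rests on the familiar fact that torsion points do not accumulate $p$-adically. Lawrence--Zannier \cite{LZ} prove much more about torsion values of sections, and Maulik--Poonen \cite{MP} use $p$-adic neighbourhoods in a similar way to find good specialisations.

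\begin{lemma}\label{lem:padic}
If a non-zero section $\sigma$ of $\mathcal G$ vanishes at a point $c_0\in C(k)$, then $\sigma(c)$ has infinite order for some $c\in C(k)$.
\end{lemma}

\begin{proof}
Choose a local parameter $t$ at $c_0$. Define all the data over a finitely generated field $K\subset k$. Since $\QQ_p$ has infinite transcendence degree, $K$ embeds in a finite extension $E$ of $\QQ_p$.

Near the origin of the fibre over $c_0$, the analytic manifold $\mathcal G(E)$ has coordinates $(t,x)$ in which the zero section is $x=0$. Fibrewise addition $x\oplus y$ is given by convergent power series in $(t,x,y)$, with $x\oplus0=x$ and $0\oplus y=y$. Hence there are $\beta,\varepsilon>0$ such that, in the maximum norm,
\[
\|x\oplus y-x-y\|\leq\beta\|x\|\,\|y\|\qquad\text{whenever }|t|,\|x\|,\|y\|\leq\varepsilon.
\]
Shrink $\varepsilon$ so that $\beta\varepsilon<|p|$. By induction and the ultrametric inequality, all positive multiples $[n]x$ of a point of this ball stay in the ball and satisfy $\|[n]x-nx\|\leq\beta\|x\|^2$. If $x\neq0$ and $\ell$ is prime, then $\|\ell x\|\geq|p|\,\|x\|>\beta\|x\|^2$, so $[\ell]x\neq0$. The ball thus contains no point of prime order, and therefore no non-zero torsion point.

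For large $N$, the inverse function theorem gives points $c_N\in C(E)$ tending to $c_0$ with $t(c_N)=p^N$. Eventually $\sigma(c_N)$ lies in the ball and is non-zero, since $\sigma$ has finitely many zeros. It then has infinite order. As $t(c_N)\in K$, the point $c_N$ is algebraic over $K$. A $K$-embedding $K(c_N)\to k$ gives the required point $c$.
\end{proof}

We recall the Lang--N\'eron theorem \cite[Theorem~2.1 and \S6]{Con}: there are an abelian variety $G_0$ over $k$ and a homomorphism $\tau\colon(G_0)_F\to\mathcal G_F$ with finite kernel such that $\mathcal G(F)/\tau(G_0(k))$ is finitely generated.

\begin{proposition}\label{prop:ab}
A pointwise finite set of sections of $\mathcal G\to C$ is finite.
\end{proposition}

\begin{proof}
Shrink $C$ so that $\tau$ extends to a homomorphism $G_0\times C\to\mathcal G$ with finite kernels on the fibres. For a non-empty finite set $T\subset C(k)$, let $\Gamma_T$ be the group of sections vanishing on $T$. It meets $\tau(G_0(k))$ in a finite group, so it is finitely generated. Choose $T$ such that the rank of $\Gamma_T$ is minimal. If $\Gamma_T$ contained some $\sigma\neq0$, then adding to $T$ the point given by Lemma \ref{lem:padic} would lower the rank. So $\Gamma_T=0$, and sections are determined by their values on $T$.
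\end{proof}

\section{Rational points on irregular surfaces}\label{s:surf}

We apply Proposition \ref{prop:ab} twice: to the given abelian variety, and to the Jacobian of a curve in a fibre.

\begin{proposition}\label{prop:key}
Let $X$ be projective over $k$ without rational curves, and let $\varphi\colon X\to G$ be a morphism to an abelian variety with fibres of dimension at most one. Then every pointwise finite set $\Sigma\subset\Hom(C,X)$ is finite.
\end{proposition}

\begin{proof}
Suppose that $\Sigma$ is infinite, and view it as a subset of $X(F)$. By Proposition \ref{prop:ab} for $G\times C$, its image in $G(F)$ is finite. So infinitely many points of $\Sigma$ lie in one fibre of $\varphi_F$, and hence on one integral curve in $X_F$. All but finitely many of these lift to the normalisation $Y$ of that curve, giving an infinite set $\Sigma'\subset Y(F)$.

The smooth projective curve $Y$ has a rational point, so it is geometrically connected. Its genus is positive because $X_{\overline F}$ has no rational curves. Thus $Y$ embeds in its Jacobian. After shrinking $C$, the maps $Y\to X_F$ and $Y\to\Jac(Y)$ spread out to a finite morphism $\mathcal Y\to X\times C$ and a closed immersion of $\mathcal Y$ into an abelian scheme over $C$. The elements of $\Sigma'$ extend to sections of $\mathcal Y$ by properness. They form a pointwise finite set because $\mathcal Y\to X\times C$ is finite. This contradicts Proposition \ref{prop:ab}.
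\end{proof}

\begin{lemma}\label{lem:arith}
Let $A\subset k$ be a noetherian subring and let $\mathcal X$ be a separated $A$-scheme of finite type. Suppose that $\mathcal X_k$ is projective and maps to an abelian variety with fibres of dimension at most one. If $\mathcal X(B)$ is finite for every finitely generated $A$-subalgebra $B$ of $k$, then the same holds with $k$ replaced by any algebraically closed extension $L$.
\end{lemma}

\begin{proof}
(We evaluate at points of a curve, as in \cite[Lemma~4.3]{Jav}.) A given $B\subset L$ lies in an extension of $k$ of finite transcendence degree. By induction we may assume that $L/k$ has transcendence degree one, and that $B\not\subset k$.

A non-constant morphism $\mathbb A^1_k\to\mathcal X_k$ would be defined over a finitely generated $A$-algebra $A'\subset k$. Its values on $\ZZ$ would make $\mathcal X(A')$ infinite. So $\mathcal X_k$ has no rational curves.

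Let $C$ be the smooth locus of the integral curve $\Spec k[B]$, where $k[B]\subset L$ is the ring generated by $k$ and $B$. By separatedness, $\mathcal X(B)$ injects into $\Hom(C,\mathcal X_k)$. Evaluation at $c\in C(k)$ maps $B$ onto a finitely generated $A$-algebra $B_c\subset k$, so it maps $\mathcal X(B)$ into the finite set $\mathcal X(B_c)$. Hence $\mathcal X(B)$ is pointwise finite, and it is finite by Proposition \ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pers}]
The Galois group of $K$ permutes the irreducible components of $X_{\Kb}$ transitively. A product of finitely many conjugates of the given morphism is therefore non-constant on every component. So $X_{\Kb}$ maps to an abelian variety with fibres of dimension at most one. Besides projectivity, this is the only geometric property we use, and it is preserved by field extension.

Part (2) is now Lemma \ref{lem:arith}.

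For (1), induction on the transcendence degree reduces us to the case where $M$ is finite over a rational function field $K(u)$. Let $B$ be the integral closure of $K[u]$ in $M$. It is a finitely generated $K$-algebra and a Dedekind domain, so $X(M)=X(B)$ by properness. The finitely generated $K$-subalgebras of $\Kb$ are the finite extensions of $K$. Thus Lemma \ref{lem:arith} applies with $A=K$ and $k=\Kb$, and $X(B)$ is finite.
\end{proof}

\end{document}
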